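\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^{n-1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\lr}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Free boundaries in nonlocal obstacle problems: the sharp dependence on the kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the optimal assumption on the kernel for the higher regularity of free boundaries in nonlocal obstacle problems of order $2s$. For every $\theta>2$, if the obstacle is $\cC^{\theta+s}$ and the kernel is $\cC^{\theta-2-2s}$, then the free boundary is $\cC^\theta$ near regular points. Abatangelo and Ros-Oton had reached this conclusion for kernels of class $C^{2\theta-1}$. Our result includes the endpoint, has no arithmetic restriction on $\theta$, and extends to kernels that are not homogeneous.

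Conversely, for every $\gamma\ge0$ we construct a homogeneous $\cC^\gamma$ kernel and a $C^\infty$ obstacle whose free boundary is no better than $\cC^{\gamma+2+2s}$ at a regular point.
\end{abstract}

\maketitle

\section{Introduction}

Value functions of optimal stopping problems for jump processes, and potentials of equilibrium measures for long-range interactions, solve obstacle problems of the form
\begin{equation}\label{obstacle}
\min\{Lv,\,v-\varphi\}=0\quad\text{in }\R^n,\qquad v(x)\to0\quad\text{as }|x|\to\infty;
\end{equation}
see \cite[Chapter 4]{FR}. Throughout, $n\ge2$, $s\in(0,1)$, the set $\{\varphi>0\}$ is bounded, and
\begin{equation}\label{L}
Lu(x)=\mathrm{p.v.}\!\int_{\R^n}\big(u(x)-u(x+y)\big)K(y)\,dy,\qquad K\text{ even},\quad \Lambda^{-1}\le|y|^{n+2s}K(y)\le\Lambda .
\end{equation}
A point $x_0$ of the free boundary $\partial\{v>\varphi\}$ is \emph{regular} if $\sup_{B_r(x_0)}(v-\varphi)\approx r^{1+s}$ for small $r$. Two things are known about such points.
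\begin{itemize}
\item[(a)] The free boundary is $C^{1,\beta}$ around them. This is due to Caffarelli, Salsa, and Silvestre \cite{CSS} for the fractional Laplacian, to Caffarelli, Ros-Oton, and Serra \cite{CRS} for homogeneous kernels, and to Ros-Oton and Weidner \cite{RW1} for all kernels in \eqref{L}.
\item[(b)] It is $C^\infty$ around them if $\varphi$ is smooth and $K$ is homogeneous and smooth. For the fractional Laplacian see \cite{KPS,DS,KRS,JN}. The general case is the main theorem of Abatangelo and Ros-Oton \cite{AR}, and Barrios, Ros-Oton, and Weidner \cite{BRW} later gave a second proof.
\end{itemize}
The quantitative form of (b) is \cite[Theorem 1.2]{AR}. It says that if $\theta>2$, if none of $\theta$, $\theta\pm s$ is an integer, and if
\[
\varphi\in C^{\theta+s}(\R^n)\qquad\text{and}\qquad K\in C^{2\theta-1}(\Sn),
\]
then the free boundary is $C^\theta$ near regular points. Thus each derivative of the free boundary costs two derivatives of the kernel.

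In this paper we determine the true cost. We write $\cC^a$ for the H\"older--Zygmund class, which is the usual $C^a$ when $a$ is not an integer.

\begin{theorem}\label{thm:main}
Let $L$ be as in \eqref{L} with $K$ homogeneous, let $\theta>2$, and let $v$ solve \eqref{obstacle} with $\varphi\in\cC^{\theta+s}(\R^n)$. If $\theta>2+2s$, assume that
\[
K\in\cC^{\theta-2-2s}(\Sn).
\]
Then the free boundary is of class $\cC^\theta$ near each of its regular points.
\end{theorem}

For smooth obstacles, a $\cC^\gamma$ kernel therefore gives the exponent $\gamma+2+2s$, in place of the exponent $(\gamma+1)/2$ of \cite{AR}. This cannot be improved for any $\gamma$.

\begin{theorem}\label{thm:sharp}
Let $n\ge2$, $s\in(0,1)$, and $\gamma\ge0$. There are a homogeneous kernel $K\in\cC^\gamma(\Sn)$ as in \eqref{L} (continuous, if $\gamma=0$), an obstacle $\varphi\in C^\infty_c(\R^n)$, and a regular point $x_*$, such that for no $\theta>\gamma+2+2s$ is the free boundary of class $\cC^\theta$ near $x_*$.
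\end{theorem}

This is optimality in the H\"older scale. We do not claim that the condition in Theorem \ref{thm:main} is necessary for each individual kernel.

Both \cite{AR} and \cite{BRW} work with homogeneous kernels. Our proof does not need this.

\begin{theorem}\label{thm:inhom}
Let $L$ be any operator as in \eqref{L}, let $\theta>2$, and let $\varphi\in\cC^{\theta+s}(\R^n)\cap C^3(\R^n)$. If $\theta>2+2s$, assume that
\begin{equation}\label{Kreg}
\sup_{\rho>0}\big\|\rho^{n+2s}K(\rho\,\cdot)\big\|_{\cC^{\theta-2-2s}(B_2\setminus B_1)}<\infty .
\end{equation}
Then the free boundary is of class $\cC^\theta$ near each of its regular points.
\end{theorem}

The condition $\varphi\in C^3$, which is automatic when $\theta>3-s$, is only there so that we can quote (a).

\subsection{Strategy of the proof}
The exponent comes from a count of derivatives. The function $w=v-\varphi$ behaves like the power $1+s$ of the distance to the contact set, so it has $2+s$ derivatives in $L^1$. Its convolution with a $\cC^\gamma$ kernel then has $\gamma+2+s$ bounded derivatives. This convolution acts as a right-hand side, and the free boundary is $s$ derivatives better than the right-hand side.

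The proof in \cite{AR} goes through boundary Schauder and Harnack estimates, which control derivatives in all directions. We estimate tangential derivatives only. Let the free boundary be $\{x_n=g(x')\}$, and put $W(x)=w(x',x_n+g(x'))$. For tangential increments $h$ we study
\begin{equation}\label{good}
V=\Delta_h^NW-(\Delta_h^Ng)\,\partial_nW .
\end{equation}
This is a finite-difference version of the good unknown of Alinhac \cite{Al}, and Proposition \ref{prop:para} is a paralinearization in the spirit of Bony \cite{Bo}. Tangential increments in flattened coordinates are also used in \cite{BRW}. We show that $V$ solves a linear Dirichlet problem with a small right-hand side. A $C^s$ estimate for $V$ then bounds $\Delta_h^Ng$, because $W\approx x_n^{1+s}$ while $\partial_nW\approx x_n^s$.

\subsection{An estimate across degenerate points}
A rough kernel carries irregularities from distant parts of the boundary, as Ros-Oton and Valdinoci \cite{RV} found for the Dirichlet problem. So the $2+s$ derivatives in $L^1$ are needed everywhere, including near degenerate points, where the contact set may be very irregular.

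\begin{theorem}\label{thm:L1}
Let $L$ be as in \eqref{L}, and let $\varphi\in\cC^a(\R^n)$ have compact support, with $a>2+2s$. If $K$ is not homogeneous, let also $\varphi\in C^3$. Then
\[
\sup_{x\in\R^n}\|\Delta_h^3v\|_{L^1(B_1(x))}\le C|h|^{2+s}\qquad\text{for }|h|\le1 .
\]
\end{theorem}

This is a nonlocal counterpart of the $BV$ estimate for second derivatives of Brezis and Kinderlehrer \cite{BK}. Reaching the exponent $2+s$ itself is what gives the endpoint in Theorem \ref{thm:main}.

\subsection{On the proof of Theorem \ref{thm:sharp}}
We add to the contact set a tiny flat piece, lying in a hyperplane that crosses the free boundary far away. We then perturb the kernel at a high frequency $\lambda$ near the directions of that hyperplane. This produces an oscillation of the free boundary at the crossing, which we compute by blow-up. The construction is repeated infinitely many times, with new flat pieces placed so that the obstacle stays smooth.

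\subsection{Organization of the paper}
Section \ref{sec:lin} contains the linear estimates, and Section \ref{sec:L1} the proof of Theorem \ref{thm:L1}. In Section \ref{sec:C11} we show that the free boundary is $C^{1,1}$ near regular points. Theorems \ref{thm:main} and \ref{thm:inhom} are proved in Section \ref{sec:high}, and Theorem \ref{thm:sharp} in Section \ref{sec:sharp}. The flat pieces are built in the appendix.

\subsection{Notations}
We set $w=v-\varphi$, $\Omega=\{w>0\}$, $\mu=Lv\ge0$, and $f=-L\varphi$, so that $Lw=f+\mu$ and $\mu w=0$. We write $x=(x',x_n)$, $\tau_hu=u(\cdot+h)$, $\Delta_h=\tau_h-1$, and
\[
\|u\|_*=\int_{\R^n}|u|\,(1+|x|)^{-n-2s}\,dx .
\]
For $a>0$, a bounded continuous function $u$ is in $\cC^a$ if $\|\Delta_h^Nu\|_\infty\le C|h|^a$ for one, and hence every, integer $N>a$. We use the standard properties of these classes \cite{Tr}, also for Banach-valued functions: approximation by mollifiers, products, and compositions when $a>1$. Equations are understood in the sense of distributions. Constants may depend on $K$ and $\varphi$.

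\section{Linear estimates}\label{sec:lin}

\subsection{Known results}
If $\varphi\le0$ then $v=0$ and there are no regular points. Otherwise $v>0$, and multiplying $\varphi$ by a cutoff equal to $1$ on a large ball changes neither $v$ nor the contact set. So we take $\varphi$ with compact support. Below, $D$ is a $C^{1,\beta}$ domain, $d_D=\dist(\cdot,\partial D)$, and the constants $C$ in (K1)--(K3) depend only on $n,s,\Lambda$, the exponents, and the $C^{1,\beta}$ character of $D$.

\begin{itemize}
\item[(K1)] If $Lu=F$ in $B_1$ and $a<\min\{1,2s\}$, then $\|u\|_{C^a(B_{1/2})}\le C(\|u\|_*+\|F\|_\infty)$; see \cite[Section 4]{DK}. By mollification, $u$ may be a measure.

\item[(K2)] If $u$ is bounded and continuous, $Lu=F$ in $D\cap B_1$, and $u=0$ in $B_1\setminus D$, then
\[
\|u\|_{C^s(B_{1/2})}\le C(\|u\|_*+\|F\|_\infty).
\]
If $u,F\ge0$ and $u\not\equiv0$, then $u\ge c\,d_D^s$ in $D\cap B_{1/2}$ (Hopf's lemma). This is \cite[Theorem 1.1]{RW1}; the norm $\|u\|_\infty$ used there is replaced by $\|u\|_*$ through the local boundedness of the subsolution $|u|$. If $K$ is homogeneous, $u/d_D^s$ is H\"older continuous up to the boundary, with the same bound \cite{RS}.

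\item[(K3)] If $D$ is bounded, its Green function satisfies \cite{KW}
\[
G_D(x,z)\le C|x-z|^{2s-n}\min\Big\{1,\frac{d_D(x)}{|x-z|}\Big\}^s\min\Big\{1,\frac{d_D(z)}{|x-z|}\Big\}^s .
\]

\item[(K4)] Under the assumptions of any of our theorems, $v\in C^{1+s}(\R^n)$ and $D^2v\ge-C$. Near a regular point, $\Omega$ is the epigraph of a $C^{1,\beta}$ function, for some $\beta>0$. See \cite{CRS,FRS} and \cite[Theorem 1.3]{RW2} for homogeneous $K$, and \cite[Theorem 1.2]{RW1} in general.
\end{itemize}

By (K4), $D^2v$ is a measure with uniformly bounded mass on unit balls. Hence $v\in C^{2+s}_{\rm loc}(\Omega)$ by (K1).

The $L$-harmonic function in $D$ with bounded continuous exterior datum $u$ is $P_Du=\int_{D^c}P_D(\cdot,y)u(y)\,dy$, where $P_D(x,y)=\int_DG_D(x,z)K(z-y)\,dz$. Splitting this integral at $|z-x|=|x-y|/2$ and using (K3), we get
\begin{equation}\label{poisson}
P_D(x,y)\le C\,\frac{d_D(x)^s}{d_D(y)^s\,|x-y|^n}.
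\end{equation}

\subsection{Rough right-hand sides}
Let $\cY=B^{-s}_{\infty,1}(\R^n)$. This is the real interpolation space $(L^\infty,W^{-1,\infty})_{s,1}$. It is therefore preserved by convolution with $L^1$ functions, by multiplication by bounded Lipschitz functions, and by bi-Lipschitz changes of variables that preserve volume. For $\ell\le1$,
\begin{equation}\label{atom}
\|F\|_\infty\le\ell^{-s}\quad\text{and}\quad\Big|\int F\zeta\Big|\le\ell^{1-s}\|\nabla\zeta\|_{L^1}\ \text{ for all }\zeta\in C^\infty_c\qquad\Longrightarrow\qquad\|F\|_\cY\le C .
\end{equation}
We shall also use
\begin{equation}\label{Y}
\|\Delta_hU\|_\cY\le C|h|^s\|U\|_\infty,\qquad\|U\|_\infty^2\le C\|U\|_\cY\|U\|_{C^s}.
\end{equation}

\begin{lemma}\label{lem:inv}
Let $\widehat\psi\in C^\infty_c(\R^n\setminus\{0\})$ and $\psi_\ell=\ell^{-n}\psi(\cdot/\ell)$. Then $\|L\psi_\ell\|_{L^1}\le C\ell^{-2s}$, and $\psi_\ell=L\Theta_\ell$ with $\Theta_\ell$ smooth and $\|\Theta_\ell\|_{L^1}+\ell\|\nabla\Theta_\ell\|_{L^1}\le C\ell^{2s}$.
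\end{lemma}

\begin{proof}
By scaling we may take $\ell=1$, and the first bound is then clear. Write $L=c(-\Delta)^s+L'$, where $L'$ has a nonnegative kernel. Since $e^{-tL'}$ is a contraction on $L^1$, we have $\|e^{-tL}\psi\|_{L^1}\le\|e^{-ct(-\Delta)^s}\psi\|_{L^1}\le Ce^{-c't}$, and likewise for the derivatives of $\psi$. Take $\Theta_1=\int_0^\infty e^{-tL}\psi\,dt$.
\end{proof}

In particular, $L$ maps $\cC^{a+2s}$ into $\cC^a$ for all $a>0$, and $\cC^a$ into $\cY$ for $a>s$.

\begin{lemma}\label{lem:lin}
Let $g\in C^{1,\beta}(\R^{n-1})$ with $\|g\|_{C^1}\le1/4$, and set $d=x_n-g(x')$ and $E=\{d>0\}$. Let $Z$ be bounded and continuous, with $LZ=F$ in $E\cap B_1$ and $F\in\cY$. Then, for $x\in E\cap B_{1/4}$,
\[
|Z(x)|\le Cd(x)^s\Big(\|F\|_\cY+\|Z\|_*+\int_{B_1\setminus E}\frac{|Z(y)|}{|d(y)|^s|x-y|^n}\,dy\Big).
\]
If $Z=0$ in $B_1\setminus E$, then $\|Z\|_{C^s(B_{1/4})}\le C(\|F\|_\cY+\|Z\|_*)$. The constants depend on $g$ only through $\beta$ and $\|g\|_{C^{1,\beta}}$.
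\end{lemma}

\begin{proof}
Take a $C^{1,\beta}$ domain $D$ with $E\cap B_{3/4}\subset D\subset E\cap B_1$. We first solve $LZ_1=F$ in $D$, $Z_1=0$ outside, with $\|Z_1\|_{C^s}\le C\|F\|_\cY$. Use a Littlewood--Paley decomposition of $F$. The low frequencies are covered by (K2). It remains to treat one piece $F$ of frequency $1/\ell$, normalized so that $\|F\|_\infty=\ell^{-s}$.

By Lemma \ref{lem:inv}, $F=L\Theta$ with $|\Theta(x)-\Theta(y)|\le C\min\{\ell^s,\ell^{s-1}|x-y|\}$. The solution is $S=\Theta-P_D\Theta$. Since $\int_{B_r(x)\setminus D}d_D^{-s}\le Cr^{n-s}$, \eqref{poisson} gives
\[
|S(x)|\le Cd_D(x)^s\sum_{r\text{ dyadic}}r^{-s}\min\{\ell^s,\ell^{s-1}r\}\le Cd_D(x)^s .
\]
As $[\Theta]_{C^s}\le C$, it follows that $|\Theta(y)-S(y)-\Theta(x)|\le C(d_D(x)+|x-y|)^s$ for all $y$. Applying (K1) to the $L$-harmonic function $\Theta-S$ in $B_{d_D(x)}(x)$, we obtain $\|S\|_{C^s}\le C$.

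Next let $Z_2=P_D(\zeta Z)$, where $\zeta\in C^\infty_c(B_{3/4})$ equals $1$ in $B_{1/2}$. Call $I$ the integral in the statement. By \eqref{poisson}, $|Z_2(x)|\le Cd(x)^sI$ and $\|Z_2\|_*\le CI$. Finally, $Z-Z_1-Z_2$ is $L$-harmonic in $E\cap B_{1/2}$ and vanishes in $B_{1/2}\setminus E$, so (K2) applies to it.
\end{proof}

\subsection{A comparison lemma}
The following is a variant of \cite[Lemma 6.2]{CRS}.

\begin{lemma}\label{lem:comp}
There is $C_0=C_0(n,s,\Lambda)$ with the following property. Let $Z$ be continuous, with $\|Z\|_*<\infty$, and locally $C^{1+s}$ in $\{Z>0\}\cap B_1$. Suppose that $LZ\le M$ in that set, with $M\ge0$, and that
\[
\int_{B_2}Z^->C_0\Big(M+\sup_{B_2}Z^++\|Z^+\|_*\Big).
\]
Then $Z\le0$ in $B_{1/2}$.
\end{lemma}

\begin{proof}
Let $\eps=\sup_{B_2}Z^+$, and let $\zeta\in C^\infty_c(B_1)$ satisfy $0\le\zeta\le1$ and $\zeta=1$ in $B_{1/2}$. If the claim fails, the maximum of $Z+\eps\zeta$ over $\overline{B_2}$ exceeds $\eps$. It is then attained at a point $x\in B_1$ with $Z(x)>0$, and
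\[
M+C\eps\ge L(Z+\eps\zeta)(x)\ge c\int_{B_2}Z^--C\|Z^+\|_* .
\]
This is impossible if $C_0$ is large.
\end{proof}

\section{Second derivatives in $L^1$}\label{sec:L1}

Here we prove Theorem \ref{thm:L1}. Given a bounded open set $D$, let $D_k\Subset D$ be smooth sets increasing to $D$, and let $LT_k=1$ in $D_k$, $T_k=0$ outside. The increasing limit $T$ of the $T_k$ is the \emph{torsion function} of $D$. It is bounded and lower semicontinuous, it vanishes outside $D$, and it is a continuous solution of $LT=1$ in $D$. It will replace the function $d_D^s$, since $D$ has no regularity.

\begin{lemma}\label{lem:torsion}
Let $U\in L^1(\R^n)\cap C(D)$ be nonnegative, with $U=0$ outside $D$ and $LU\ge0$ in $D$. Suppose that
\begin{equation}\label{layer}
\int_{\{T\le t\}}U\le Ct\qquad\text{for all }t>0 .
\end{equation}
Then $\|\Delta_hU\|_{L^1}\le C|h|^s$.
\end{lemma}

\begin{proof}
For $\kappa>0$, solve $(L+\kappa)Y_k=\kappa U$ in $D_k$, with $Y_k=0$ outside. By comparison, $0\le Y_k\le U$. Put $E_k=(U-Y_k)1_{D_k}$, so that $0\le E_k\le U$ and $LY_k=\kappa E_k$ in $D_k$. Since $L$ is symmetric, $\kappa\int E_kT_k=\int Y_k\le\int U$. We split according to whether $T_k\le t$ or $T_k>t$, and take $t=\kappa^{-1/2}$:
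\[
\limsup_k\int E_k\le\int_{\{T\le t\}}U+\frac1{\kappa t}\int U\le C\kappa^{-1/2}.
\]

Let $\Theta$ be smooth with bounded derivatives. Solve $LS=L\Theta$ in $D_k$, with $S=0$ outside. Then $|S|\le2\|\Theta\|_\infty$ by the maximum principle, and $\int Y_kL\Theta=\kappa\int E_kS$. Writing $U=E_k+Y_k$ in $D_k$ and letting $k\to\infty$, we find
\[
\Big|\int U\,L\Theta\Big|\le C\kappa^{-1/2}\big(\|L\Theta\|_\infty+\kappa\|\Theta\|_\infty\big).
\]
Choose $\kappa=\ell^{-2s}$ and $\Theta=\Theta_\ell*\zeta$, with $\Theta_\ell$ from Lemma \ref{lem:inv}, $\psi$ even, and $|\zeta|\le1$ arbitrary. This gives $\|\psi_\ell*U\|_{L^1}\le C\ell^s$ for all $\ell$. Hence $U\in B^s_{1,\infty}$, which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:L1}]
Let the contact set lie in $B_R$, with $R\ge2$. Outside $B_{2R}$, (K1) bounds $D^2v$ in $C^s$, which gives the estimate there. Let $T$ be the torsion function of $D=\Omega\cap B_{4R}$. Take a smooth $\chi\ge0$ with $\chi=0$ in $B_{2R}$ and $\chi=1$ outside $B_{3R}$. Set $\widetilde T=MT+\chi$, with $M$ so large that $L\widetilde T\ge1$ in $D$. Note that $\nabla f$ and $D^2f$ are bounded.

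\emph{Step 1.} We claim that, for all $x,z\in\R^n$,
\begin{equation}\label{tangent}
w(x+z)-w(x)-z\cdot\nabla w(x)\ge-C_1|z|^2\,\widetilde T(x),\qquad|\nabla w(x)|\le C_1\widetilde T(x).
\end{equation}
Fix $z$, and let $Q(x)$ be the left-hand side of the first inequality. On the contact set, $Q=w(\cdot+z)\ge0$. Everywhere, $Q\ge-C|z|^2$ by semiconvexity. In $D$, we have $LQ\ge f(\cdot+z)-f-z\cdot\nabla f\ge-C|z|^2$, because $Lw\ge f$ with equality in $\Omega$. The maximum principle, applied to the lower semicontinuous function $Q+C_1|z|^2\widetilde T$, gives the first inequality. The second follows in the same way from $L\nabla w=\nabla f$ in $D$.

\emph{Step 2.} Fix a unit vector $e$ and a line parallel to it, and view $u=\partial_ew$ as a function of the arclength $\sigma$. It is continuous, it vanishes on the contact set, it is $C^1$ elsewhere, and $u+C\sigma$ is nondecreasing. Hence it is absolutely continuous, and $u'=0$ a.e.\ on the contact set. In particular $\partial_{ee}w\in L^1_{\rm loc}(\R^n)$.

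Let $A$ be the part of the line in $\Omega\cap B_{2R}\cap\{T\le t\}$. Adding the inequalities \eqref{tangent} based at two points $\sigma_1<\sigma_2$ of $A$, we get
\[
u(\sigma_2)-u(\sigma_1)\ge-2C_1Mt\,(\sigma_2-\sigma_1).
\]
So $u+3C_1Mt\sigma$ is injective on $A$. By the second bound in \eqref{tangent}, it maps $A$ into an interval of length $Ct$. The area formula gives $\int_A|u'|\le Ct$. Integrating over the lines,
\begin{equation}\label{ABP}
\int_{B_{2R}\cap\{T\le t\}}|\partial_{ee}w|\le Ct .
\end{equation}

\emph{Step 3.} Let $C_2\ge2C_1+\|D^2f\|_\infty$, and consider
\[
U_1=(\partial_{ee}w+C_2\widetilde T)1_D,\qquad U_2=\widetilde T1_D .
\]
Before multiplication by $1_D$, both functions are nonnegative in $\R^n$ and are supersolutions in $D$. Multiplication by $1_D$ preserves these two properties.

Both satisfy \eqref{layer}. In $B_{2R}$ this follows from \eqref{ABP}. In $B_{4R}\setminus B_{2R}$ they are bounded, and $T\ge c(4R-|x|)^s$ by Hopf's lemma in an annulus, so there $|\{T\le t\}|\le Ct$.

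Lemma \ref{lem:torsion} applied to $U_1$ and $U_2$ gives $\|\Delta_h(1_D\partial_{ee}w)\|_{L^1}\le C|h|^s$, uniformly in $e$. Taking $e=h/|h|$, we conclude that $\|\Delta_h^3w\|_{L^1(B_{3R})}\le C|h|^{2+s}$ for small $h$.
\end{proof}

\section{Second derivatives near regular points}\label{sec:C11}

In this section and the next we are under the assumptions of Theorem \ref{thm:main} or \ref{thm:inhom}, and the origin is a regular point. After a rotation and a dilation,
\[
\Omega\cap B_4=\{d>0\}\cap B_4,\qquad d=x_n-g(x'),
\]
with $g\in C^{1,\beta}(\R^{n-1})$, $g(0)=|\nabla g(0)|=0$, and $\|g\|_{C^1}\le1/8$. By (K4), $w\le Cd_+^{1+s}$ and $|\nabla w|\le Cd_+^s$ in $B_3$. We shall pass to smaller neighbourhoods of the origin, or dilate again, finitely many times.

\begin{lemma}\label{lem:hopf}
We have $\partial_nw\ge c\,d^s$ in $\Omega$ near the origin.
\end{lemma}

\begin{proof}
Let $u_r(x)=r^{-s}\partial_nw(rx)$, and let $L_r$ be the rescaled operator. Then $[u_r]_{C^s}\le C$, $u_r(0)=0$, and $|L_ru_r|\le Cr^s$ in $\Omega/r$. Semiconvexity gives $\partial_nw\ge-Cd_+$ in $B_3$. Hence $u_r^-\to0$ as $r\to0$, both locally uniformly and in the norm $\|\cdot\|_*$. Since the origin is regular, $\sup_{B_2}u_r\ge c$. Thus $\int_{B_2\setminus B_\varrho}u_r^+\ge c$ for some fixed $\varrho<1/2$.

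For small $r$, Lemma \ref{lem:comp} applied to $-u_r$ gives $u_r\ge0$ in $B_{1/2}$. Moreover, $L_r(u_r1_{B_\varrho})\ge c-o(1)>0$ in $(\Omega/r)\cap B_{\varrho/2}$. Fix such an $r$, compare with a torsion function, and apply Hopf's lemma.
\end{proof}

\begin{lemma}\label{lem:hessian}
For $|e|\le2$, let $a_e(y')=|e_n-e'\cdot\nabla g(y')|$. For $x\in\Omega\cap B_{1/4}$,
\[
|\partial_e\nabla w(x)|\le Cd(x)^s\big(1+I[a_e]\big),\qquad|\partial_{ee}w(x)|\le Cd(x)^s\big(1+I[a_e^2]\big),
\]
where $I[a]=\int_{|y'|<1}a(y')\,(d(x)+|x'-y'|)^{-n}\,dy'$.
\end{lemma}

\begin{proof}
Let $a$ be smooth with bounded derivatives, and $a>a_e$ for $|y'|\le1$. For small $r$ we have $|d(y\pm re)-d(y)|<ra(y')$ in $B_1$. We apply Lemma \ref{lem:lin}, with $g+ra$ in place of $g$, to
\[
Z=r^{-2}(\tau_{re}w+\tau_{-re}w-2w).
\]
In $E\cap B_1$ we have $LZ=-L\big(r^{-2}(\tau_{re}\varphi+\tau_{-re}\varphi-2\varphi)\big)$. This is bounded in $\cY$, because $D^2\varphi\in\cC^{\theta+s-2}$ and $\theta>2$. By semiconvexity, $\|Z\|_*\le C$.

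In $B_1\setminus E$, the function $Z$ is supported in the strip $|d|\le ra$, where $|Z|\le Cr^{-2}(ra)^{1+s}$. On each vertical segment of this strip,
\[
\int|Z|\,|d-ra|^{-s}\,dy_n\le Cr^{-2}(ra)^{1+s}(ra)^{1-s}=Ca^2 .
\]
Letting $r\to0$ and then $a\to a_e$, we get the second estimate. For the first, take $Z=r^{-1}\Delta_{re}\partial_jw$, which is bounded by $Cr^{-1}(ra)^s$ in the strip.
\end{proof}

In particular $|D^2w|\le Cd^{s-1}$. If $e$ is tangent to the free boundary at $(x',g(x'))$, then $a_e(y')\le C|x'-y'|^\beta$. So, for $\beta\in(0,1)$, at the point $x$,
\begin{equation}\label{tang}
|\partial_e\nabla w|\le Cd^{s+\beta-1},\qquad|\partial_ew|\le Cd^{s+\beta},\qquad|\partial_{ee}w|\le Cd^s(1+d^{2\beta-1}).
\end{equation}
The second bound follows by integrating the first in $x_n$, and the third requires $\beta\ne1/2$.

\begin{proposition}\label{prop:C11}
The function $g$ is $C^{1,1}$ near the origin.
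\end{proposition}

\begin{proof}
We may assume that $\beta$ is irrational. By Lemma \ref{lem:hopf}, near the origin the level set $\{w=t^{1+s}\}$ is the graph of a $C^2$ function $g_t$, and $d\approx t$ on it. For a unit vector $\xi\in\R^{n-1}$, put $e=(\xi,\partial_\xi g(x'))$ and $\tilde e=(\xi,\partial_\xi g_t(x'))$. By \eqref{tang},
\[
\partial_\xi g_t-\partial_\xi g=-\frac{\partial_ew}{\partial_nw}=O(t^\beta),\qquad\partial_{\xi\xi}g_t=-\frac{\partial_{\tilde e\tilde e}w}{\partial_nw}=O(1+t^{2\beta-1}).
\]
Therefore $|\nabla g(x')-\nabla g(y')|\le Ct^\beta+C|x'-y'|(1+t^{2\beta-1})$ for all small $t$. If $\beta>1/2$, let $t\to0$. If $\beta<1/2$, the choice $t=|x'-y'|^{1/(1-\beta)}$ improves $\beta$ to $\beta/(1-\beta)$. This lowers $1/\beta$ by one, so after finitely many steps $\beta>1/2$.
\end{proof}

We write $\Phi_g(x)=(x',x_n+g(x'))$. This map preserves volume and commutes with $\partial_n$.

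\begin{corollary}\label{cor:W}
Let $W=\eta\cdot(w\circ\Phi_g)$, where $\eta$ is smooth and supported close to the origin. Then $W\in C^{1+s}$, the tangential gradient $\nabla_{x'}W$ is Lipschitz, and
\begin{equation}\label{vertical}
\sup_{x'}\int_\R|\Delta^3_{te_n}W|\,dx_n\le C|t|^{2+s}.
\end{equation}
\end{corollary}

\begin{proof}
The first two claims follow from Proposition \ref{prop:C11} and from \eqref{tang} with $\beta=1-s$.

For the third, $\partial_{nn}v$ is $L$-harmonic in $\Omega$, and its mass in a ball of radius $r\le1$ is at most $Cr^{n+s-1}$, by (K4). Fix $s<a<\min\{1,2s,\theta+s-2\}$. By (K1), $[\partial_{nn}w]_{C^a(B_{cd(x)}(x))}\le Cd(x)^{s-1-a}$. Hence, for small $t>0$,
\[
\int_\R|\Delta_{te_n}\partial_{nn}W|\,dx_n\le C\int_0^{Ct}x_n^{s-1}\,dx_n+Ct^a\int_t^\infty x_n^{s-1-a}\,dx_n+Ct^s\le Ct^s .\qedhere
\]
\end{proof}

\section{Higher regularity of the free boundary}\label{sec:high}

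Set
\[
\gamma=\max\{\theta-2-2s,0\},\qquad\theta_*=\gamma+2+2s\ge\theta,\qquad\kappa=\min\{s,1-s\},\qquad\alpha=\frac{\kappa}{2\theta},
\]
and fix an integer $N\ge(\theta_*+1)/\alpha$. In this section $h\in\R^{n-1}$ is a small tangential increment. We consider the statement
\begin{equation}\tag{$H_\sigma$}
g\in\cC^\sigma\quad\text{and}\quad\|\Delta_h^N(w\circ\Phi_g)\|_{C^s}\le C|h|^{\sigma-s}\quad\text{in a neighbourhood of the origin.}
\end{equation}
It holds for $\sigma=1+s$ by Corollary \ref{cor:W}. Our goal is to show that, for $1+s\le\sigma<\theta$,
\begin{equation}\label{step}
(H_\sigma)\quad\Longrightarrow\quad(H_{\sigma_1}),\qquad\sigma_1=\min\{\theta,\sigma+\kappa/4\}.
\end{equation}

\subsection{Localization}
Assume $(H_\sigma)$. Let $W=\eta\cdot(w\circ\Phi_g)$ with $\eta=1$ near the origin, and cut off $g$ away from the projection of $\supp\eta$. Then $g\in C^{1,1}\cap\cC^\sigma$ globally, with $\|g\|_{C^1}\le1/4$. Moreover, the maps $h\mapsto\tau_hg$ and $h\mapsto\tau_hW$ are of class $\cC^{\sigma-s}$ with values in $C^s$.

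Let $\chi\in C_c^\infty(B_1)$ be radial, with $\chi=1$ in $B_{1/2}$. For $r_0$ small, split $K=K_{\rm near}+K_{\rm far}$ with $K_{\rm near}=\chi(\cdot/r_0)K$, and split $L$ accordingly. Then $L_{\rm far}u=c_0u-K_{\rm far}*u$, where $c_0=\int K_{\rm far}$. We claim that
\[
\tilde f:=f+K_{\rm far}*w\in\cC^{\theta-s}(\R^n).
\]
Only $K_{\rm far}*v$ needs an argument. If $\theta\le2+s$, it is $C^{1,1}$ by semiconvexity. If $\theta>2+s$, take an integer $k>\gamma$. We have $|\Delta^k_zK_{\rm far}(y)|\le C|z|^\gamma(1+|y|)^{-n-2s}$ for $|z|\le1$. So Theorem \ref{thm:L1} gives
\[
\|\Delta_z^{k+3}(K_{\rm far}*v)\|_\infty=\|\Delta_z^kK_{\rm far}*\Delta_z^3v\|_\infty\le C|z|^{\gamma+2+s},
\]
and the claim follows.

Let $\mathcal AU=\big(L_{\rm near}(U\circ\Phi_g^{-1})\big)\circ\Phi_g$. If $r_0$ is small enough, then
\begin{equation}\label{eqW}
\mathcal AW=F:=\tilde f\circ\Phi_g-c_0W\qquad\text{in }\{x_n>0\}\text{ near the origin.}
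\end{equation}

\subsection{Decomposition of the kernel}
Write $K_{\rm near}=\sum_\rho K_\rho$, where $\rho=r_0,r_0/2,\dots$ and $K_\rho=(\chi(\cdot/\rho)-\chi(2\,\cdot/\rho))K$. Let $\phi\in C^\infty_c(-\frac12,\frac12)$ be even, with integral $1$ and with vanishing moments of orders $1,\dots,\lceil\gamma\rceil+5$. Put $\phi_\ell=\ell^{-1}\phi(\cdot/\ell)$. For $\lambda=1,2,4,\dots$ and $\ell=\rho/\lambda$, define
\[
K_{\rho,1}=\phi_\rho*K_\rho,\qquad K_{\rho,\lambda}=(\phi_\ell-\phi_{2\ell})*K_\rho\quad(\lambda>1),
\]
where the convolution is in $y_n$ only. These kernels are even, are supported in $B_{2\rho}$, and add up to $K_\rho$. We have $|\partial_n^kK_{\rho,1}|\le C_k\rho^{-n-2s-k}$. For $\lambda>1$, the vanishing moments and the regularity of $K$ give
\begin{equation}\label{J}
K_{\rho,\lambda}=\partial_n^4J,\qquad\supp J\subset B_{2\rho},\qquad|\partial_n^kJ|\le C_k\,\rho^{-n-2s}\lambda^{-\gamma}\ell^{4-k}\quad(k\ge0).
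\end{equation}

Fix $(\rho,\lambda)$, and omit it from the notation. The corresponding piece of $\mathcal A$ is
\[
A(g)U(x)=\int\big(U(x)-U(y)\big)K_{\rho,\lambda}\big(\Phi_g(x)-\Phi_g(y)\big)\,dy .
\]
We regard it as a function of $g$. Its derivatives are
\[
D^kA(g)[b_1,\dots,b_k]U(x)=\int\big(U(x)-U(y)\big)\,\partial_n^kK_{\rho,\lambda}\big(\Phi_g(x)-\Phi_g(y)\big)\prod_{i=1}^k\big(b_i(x')-b_i(y')\big)\,dy .
\]
We measure $b_i$ and $U$ by the translation invariant seminorms
\[
[b]=\ell^{-1}\sup_{|x'-y'|\le2\rho}|b(x')-b(y')|,\qquad
\lr U=\begin{cases}\displaystyle\rho^{-s}\sup_{|x-y|\le\rho}|U(x)-U(y)|&\text{if }\lambda=1,\\[3mm]
\displaystyle\rho^{-s-n}\lambda^{-\gamma-s}\sup_{x,\ |t|\le\ell}\|\Delta^3_{te_n}U\|_{L^1(B_\rho(x))}&\text{if }\lambda>1.\end{cases}
\]
For $a\in\{s,1\}$, with $C^1$ read as Lipschitz, the definitions and \eqref{vertical} give
\begin{equation}\label{semi}
[b]\le C\lambda\rho^{a-1}\|b\|_{C^a},\qquad\lr U\le C\lambda^{-s-a}\rho^{a-s}\|U\|_{C^a},\qquad\lr W\le C\rho^{1-s}\lambda^{-\theta_*}.
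\end{equation}

\begin{lemma}\label{lem:pieces}
For $g$ in a bounded set of Lipschitz functions and $k\ge0$,
\[
\|D^kA(g)[b_1,\dots,b_k]U\|_\cY\le C_k\lr U\,[b_1]\cdots[b_k],
\]
with $C_k$ independent of $\rho$ and $\lambda$.
\end{lemma}

\begin{proof}
Normalize the seminorms on the right to be at most $1$. We check \eqref{atom}.

If $\lambda=1$, the integrand is bounded by $C\rho^{-n-s}$ and is supported in $|x-y|\le C\rho$. It is also antisymmetric in $(x,y)$, since $\partial_n^kK_{\rho,1}$ has the parity of $k$. So the integral is bounded by $C\rho^{-s}$, and its pairing with $\zeta$ is bounded by $C\rho^{1-s}\|\nabla\zeta\|_{L^1}$.

If $\lambda>1$, the term containing $U(x)$ integrates to zero in $y_n$. So the function to be estimated is $\partial_nH$, where
\[
H(x)=-\int U(y)\,\partial_n^{k+3}J\big(\Phi_g(x)-\Phi_g(y)\big)\prod_i\big(b_i(x')-b_i(y')\big)\,dy .
\]
Using Steklov means in $x_n$, write $U=U_1+U_2$ with
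\[
\|U_1\|_{L^1(B_\rho(x))}+\ell^3\|\partial_n^3U_2\|_{L^1(B_\rho(x))}\le C\rho^{n+s}\lambda^{\gamma+s}\qquad\text{for all }x .
\]
In the term with $U_2$, integrate by parts three times in $y_n$. Then \eqref{J} gives $|H|\le C\ell^{1-s}$, and in the same way $|\partial_nH|\le C\ell^{-s}$.
\end{proof}

\subsection{Linearization}
We have $\tau_h(A(g)W)=A(\tau_hg)\tau_hW$. It is thus natural to compare $\Delta_h^N(A(g)W)$ with its linearization, and we set
\[
R(g,W)=\Delta_h^N\big(A(g)W\big)-A(g)\Delta_h^NW-DA(g)[\Delta_h^Ng]W .
\]

\begin{proposition}\label{prop:para}
We have $\sum_{\rho,\lambda}\|R(g,W)\|_\cY\le C\big(|h|^{\theta_*}+|h|^{\sigma+\kappa/4}\big)$.
\end{proposition}

\begin{proof}
Since $g\in C^{1,1}$, we have $[\Delta_hg]\le C\lambda|h|$. Lemma \ref{lem:pieces} and \eqref{semi} give the crude bound
\[
\|R(g,W)\|_\cY\le C\rho^{1-s}\lambda^{-\theta_*}(1+\lambda|h|).
\]
So the pairs with $\lambda|h|\ge1$, and those with $\rho^{1-s}\le|h|^{\theta_*}$, contribute at most $C|h|^{\theta_*}$. There remain $O(\log^2|h|)$ pairs, all with $\lambda|h|<1$.

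For such a pair, let $\eps=\min\{1/\lambda,|h|^{1-\alpha}\}$. Let $g_0$ and $W_0$ be the mollifications of $g$ and $W$ in $x'$ at scale $\eps$, by a Schwartz function all of whose moments of positive order vanish. Put $b=g-g_0$ and $U=W-W_0$. By $(H_\sigma)$,
\begin{equation}\label{rough}
\|b\|_{C^s}+\|U\|_{C^s}\le C\eps^{\sigma-s}\le C|h|^{\sigma-s-\kappa/2}.
\end{equation}
Since $R$ is linear in its second argument,
\[
R(g,W)=R(g_0,W_0)+R(g,U)+\big(R(g,W_0)-R(g_0,W_0)\big).
\]
We estimate the three terms in turn, writing $\Delta_h^N=\sum_lc_l\tau_{lh}$.

\emph{First term.} Tangential derivatives of order $j\ge1$ satisfy
\[
[D^jg_0]\le C\lambda\eps^{1-j}\|D^2g\|_\infty\le C\eps^{-j},\qquad\lr{D^jW_0}\le C\eps^{-j}\lr W .
\]
By the chain rule and Lemma \ref{lem:pieces}, the derivatives of order $N$ of $h\mapsto A(\tau_hg_0)\tau_hW_0$ are bounded in $\cY$ by $C\eps^{-N}\lr W$. The other two parts of $R(g_0,W_0)$ are estimated directly by Lemma \ref{lem:pieces}. Hence
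\[
\|R(g_0,W_0)\|_\cY\le C(|h|/\eps)^N\lr W\le C\big((\lambda|h|)^N+|h|^{\alpha N}\big)\rho^{1-s}\lambda^{-\theta_*}.
\]
The sum over $\rho$ and over $\lambda<1/|h|$ is at most $C|h|^{\theta_*}$.

\emph{Second term.} We have $R(g,U)=\sum_lc_l\big(A(\tau_{lh}g)-A(g)\big)\tau_{lh}U-DA(g)[\Delta_h^Ng]U$. By \eqref{semi} and \eqref{rough},
\[
\|R(g,U)\|_\cY\le C\lambda|h|\lr U\le C\lambda^{1-2s}|h|\,\|U\|_{C^s}\le C|h|^{\sigma+\kappa/2},
\]
where we used $\lambda^{1-2s}|h|\le|h|^{\min\{1,2s\}}=|h|^{s+\kappa}$.

\emph{Third term.} Let $g_t=g_0+tb$. Then
\begin{multline*}
\frac{d}{dt}R(g_t,W_0)=\sum_lc_l\Big(DA(\tau_{lh}g_t)[\tau_{lh}b]\tau_{lh}W_0-DA(g_t)[\tau_{lh}b]W_0\Big)\\
-DA(g_t)[b]\Delta_h^NW_0-D^2A(g_t)[b,\Delta_h^Ng_t]W_0 .
\end{multline*}
Its norm in $\cY$ is at most $C[b]\big(\lambda|h|\lr W+\lr{\Delta_hW}\big)$. By Corollary \ref{cor:W}, the Lipschitz norm of $\Delta_hW$ is $O(|h|)$. So \eqref{semi} and \eqref{rough} bound this quantity by
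\[
C\lambda\rho^{s-1}\|b\|_{C^s}\cdot\rho^{1-s}\lambda^{-1}|h|\le C|h|^{\sigma+\kappa/2}.
\]

Summing the last two terms over $O(\log^2|h|)$ pairs gives at most $C|h|^{\sigma+\kappa/4}$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:inhom}]
It is enough to prove \eqref{step}, since finitely many steps then lead to $(H_\theta)$. Let $V$ be as in \eqref{good}. An integration by parts in $y_n$ shows that, for $b=b(x')$,
\[
DA(g)[b]W=b\,\partial_n\big(A(g)W\big)-A(g)(b\,\partial_nW).
\]
We use this with $b=\Delta_h^Ng$ and sum over $(\rho,\lambda)$. By \eqref{eqW}, in $\{x_n>0\}$ near the origin,
\begin{equation}\label{eqV}
\mathcal AV=\Delta_h^NF-(\Delta_h^Ng)\,\partial_nF-\sum_{\rho,\lambda}R(g,W).
\end{equation}

We estimate the right-hand side in $\cY$. Since $\tilde f\circ\Phi_g\in\cC^{\min\{\theta-s,\sigma\}}$, \eqref{Y} gives
\[
\|\Delta_h^N(\tilde f\circ\Phi_g)\|_\cY\le C|h|^{\min\{\theta,\sigma+s\}},\qquad\|\Delta_h^NW\|_\cY\le C|h|^{2s}\|\Delta_h^{N-2}W\|_{C^s}\le C|h|^{\sigma+s}.
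\]
The identity $U\Delta_hb=\Delta_h(bU)-(\tau_hb)\Delta_hU$, with $b=\Delta_h^{N-1}g$, gives
\[
\|U\Delta_h^Ng\|_\cY\le C|h|^{\sigma+\kappa}\|U\|_{C^\kappa}.
\]
This applies to $U=\partial_nF$ and to $U=\partial_nW$. Together with Proposition \ref{prop:para}, we find that the right-hand side of \eqref{eqV} is $O(|h|^{\sigma_1})$ in $\cY$, and that
\begin{equation}\label{Vweak}
\|V\|_\cY\le C|h|^{\sigma+\kappa},\qquad\|V\|_{C^s}\le C|h|^{\sigma-s}.
\end{equation}

Now let $\widetilde V=V\circ\Phi_g^{-1}$, which is continuous and vanishes in $\{x_n\le g(x')\}$. For small $r$, take $\zeta\in C^\infty_c(B_{2r})$ with $\zeta=1$ in $B_r$. In $B_{r/2}$,
\[
L(\zeta\widetilde V)=L_{\rm near}\widetilde V+L_{\rm far}(\zeta\widetilde V)+\big(K_{\rm near}1_{\{|y|>r/2\}}\big)*\big((1-\zeta)\widetilde V\big).
\]
The last two terms are bounded in $\cY$ by $C_r\|V\|_\cY$. Lemma \ref{lem:lin}, \eqref{Y}, and \eqref{Vweak} then give
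\[
\|\widetilde V\|_{C^s(B_{r/8})}\le C_r\big(|h|^{\sigma_1}+\|\zeta\widetilde V\|_\infty\big)\le C_r\Big(|h|^{\sigma_1}+|h|^{(\sigma+\kappa)/2}\,\|\widetilde V\|^{1/2}_{C^s(B_{2r})}\Big).
\]
We start from \eqref{Vweak} and apply this on smaller and smaller balls. Since $\sigma+\kappa>\sigma_1$, after finitely many steps we have $\|V\|_{C^s}\le C|h|^{\sigma_1}$ in a neighbourhood of the origin that does not depend on $h$.

In particular, $|V(x)|\le C|h|^{\sigma_1}x_n^s$ there for $x_n>0$. On the other hand, $\Delta_h^NW=O(x_n^{1+s})$, and $\partial_nW\ge cx_n^s$ by Lemma \ref{lem:hopf}. Dividing by $x_n^s$ and letting $x_n\to0$, we obtain
\[
|\Delta_h^Ng(x')|\le C|h|^{\sigma_1}.
\]
Thus $g\in\cC^{\sigma_1}$ near the origin. Finally, $\Delta_h^NW=V+(\Delta_h^Ng)\partial_nW$ has local $C^s$ norm at most $C|h|^{\sigma_1-s}$. This is $(H_{\sigma_1})$.
\end{proof}

\section{Optimality of the exponent}\label{sec:sharp}

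In this section all kernels are homogeneous. We denote by $m$ the symbol of $L$, and by $G$ its fundamental solution. Thus $\widehat G=1/m$, $G\approx|x|^{2s-n}$, and $v=G*\mu$ with $\mu\in C^{1-s}_c$. We need the uniform version of (K4) from \cite{FRS} and \cite[Theorem 1.3]{RW2}. It states that $\|v\|_{C^{1+s}}\le C$, and that at every free boundary point $x_0$ there are $c\ge0$ and $\nu\in\Sn$ with
\begin{equation}\label{expansion}
\big|w(x)-c\,((x-x_0)\cdot\nu)_+^{1+s}\big|\le C|x-x_0|^{1+s+\alpha_0}\qquad\text{in }B_1(x_0).
\end{equation}
Here $\alpha_0>0$ and $C$ depend only on $n,s,\Lambda$, and $\|\varphi\|_{C^3}$. The point is regular exactly when $c>0$.

\subsection{The initial configuration}
Let $K_0$ be the kernel of $(-\Delta)^s$, let $\mu_0=(1-|x|^2)_+^{1-s}$, and let $v_0=G_0*\mu_0$. In $B_1$, $v_0$ equals a concave radial quadratic polynomial $q$; see \cite{BIK}. Outside $\overline{B_1}$, $\Delta v_0=(\Delta G_0)*\mu_0$ is positive, and it is at least $c(|x|-1)^{s-1}$ near the sphere. Hence $v_0>q$ outside $\overline{B_1}$, and $v_0-q\ge c(|x|-1)^{1+s}$ near the sphere.

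Put $\mathcal B=B_{20}$ and $O=B_1(10e_1)$. Choose $\varphi_0\in C^\infty_c(\mathcal B)$ with $\varphi_0=q$ near $\overline{B_1}$, with $\varphi_0=v_0$ on $\overline O$, and with $\varphi_0<v_0$ off $\overline{B_1}\cup\overline O$. Then $v_0$ solves \eqref{obstacle} for the pair $(K_0,\varphi_0)$, and all points of $\partial B_1$ are regular.

We work in the complete metric space of pairs $(K,\varphi)$, where $K\in\cC^\gamma(\Sn)$ is even (we read $\cC^0$ as $C^0$) and $\varphi\in C^\infty$ is supported in $\overline{\mathcal B}$. Let $\cU$ be a small open neighbourhood of $(K_0,\varphi_0)$. It has the following properties.
\begin{itemize}
\item The functions $v$ and $\mu$ depend continuously on the pair, in the uniform norm. This follows from the uniform $C^{1+s}$ bound and uniqueness. In particular, the contact set is upper semicontinuous, and it is the union of compact sets $\Sigma_0\subset B_2$ and $\Sigma_1\subset B_2(10e_1)$.
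\item The free boundary points in $B_2$ are close to $\partial B_1$, since $w$ and $\mu$ both vanish at them. By \eqref{expansion} they are regular, with almost radial normal. Hence $\partial\Sigma_0$ is the radial graph of a function $\cR\in C^1(\Sn)$.
\item $\cR$ depends continuously on the pair, in the uniform norm. Indeed, each point of $\partial\Sigma_0$ is a limit of points where $w>0$. It is also a limit of points where $\mu>0$, since otherwise $w$ would be $C^2$ near it. Both inequalities persist under perturbation.
\end{itemize}

\subsection{Perturbation of the kernel}
In this subsection $(K,\varphi)\in\cU$, and $K$ is smooth. We use any orthonormal coordinates with origin on $\partial\Sigma_0$. Let $c$ and $\nu$ be as in \eqref{expansion} at the origin, and let $\Pi=\{x\cdot\nu>0\}$.

Fix a nonzero, real, even $\Psi\in C^\infty_c(\R^{n-1})$ with $\check\Psi\ge0$ and $\check\Psi(0)=0$. For instance, take $\Psi=\Psi_0*\Psi_0$ with $\Psi_0$ radial and of mean zero. Given $\gamma'>\gamma$ and $\lambda$ large, define
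\[
\frac1{m_\lambda(\xi)}=\frac1{m(\xi)}+\delta\,|\xi_n|^{-2s}\,\Psi\Big(\frac{\lambda\xi'}{\xi_n}\Big),\qquad\delta=\lambda^{-\gamma'-1-2s}.
\]

\begin{lemma}\label{lem:kernel}
The function $m_\lambda$ is the symbol of an operator $L_\lambda$ with a smooth, even, homogeneous kernel $K_\lambda$. As $\lambda\to\infty$, we have $K_\lambda\to K$ in $\cC^\gamma(\Sn)$ and $G_\lambda\to G$ in $C^\infty_{\rm loc}(\{x_n\ne0\})$. For every $\mu\in C^{1-s}_c$, the function $\Theta=(G_\lambda-G)*\mu$ satisfies
\[
\|\Theta\|_{C^1(\R^n)}\le C,\qquad\|\Theta\|_{C^a(B_R)}\le C_{a,R}\,\delta\lambda^{a-1-s}\quad(0\le a<1+s).
\]
\end{lemma}

\begin{proof}
We have $m_\lambda-m=\delta|\xi_n|^{2s}\Psi_\lambda(\lambda\xi'/\xi_n)$, with $\Psi_\lambda$ bounded in $C^\infty_c$. Localize this symbol smoothly to $|\xi_n|\sim2^j$. The derivatives of order $k$ of the inverse Fourier transform of that piece are bounded, for every $M$, by
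\[
C\delta\lambda^{1-n}\,2^{j(n+2s+k)}\big(1+2^j|x_n|+2^j|x'|/\lambda\big)^{-M}.
\]
Away from the origin, the sum over $j\in\mathbb Z$ defines an even homogeneous function $K-K_\lambda$, with $\|K_\lambda-K\|_{C^k(\Sn)}\le C\lambda^{k-\gamma'}$ for all $k\ge0$. By interpolation, $K_\lambda\to K$ in $\cC^\gamma$. The symbol associated with $K_\lambda$ differs from $m_\lambda$ by an even polynomial that is homogeneous of degree $2s$, hence by zero.

The pieces $E_j$ of $G_\lambda-G$ obey the same bound with $-2s$ in place of $2s$. This gives the convergence of $G_\lambda$. Explicitly, for a fixed bump function $\psi$,
\begin{equation}\label{Ej}
E_j(x)=C\delta\int_\R e^{itx_n}|t|^{-2s}(|t|/\lambda)^{n-1}\,\check\Psi(tx'/\lambda)\,\psi(2^{-j}t)\,dt .
\end{equation}
So $\|E_j\|_{L^1}\le C\delta2^{-2sj}$. Since $\check\Psi(x')=O(|x'|^2)$, restricting to a bounded range of $x'$ gains a factor $\min\{1,2^j/\lambda\}^{n+1}$.

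Only the part of $\mu$ with $|\xi_n|\sim2^j$ contributes to $E_j*\mu$. That part is bounded by $C2^{j(s-1)}$ and has bounded support in $x'$. Hence, for $k=0,1,2$,
\[
\|E_j*\mu\|_{C^k(B_R)}\le C\delta\,(1+2^j)^k\,2^{-j(1+s)}\min\{1,2^j/\lambda\}^{n+1}.
\]
Interpolating and summing over $j$ gives the local estimate. For the global one, use the same bound without the last factor when $j\ge0$, and $\|E_j\|_{C^1}\le C2^{j(n-2s)}$ when $j<0$.
\end{proof}

Let $\chi$ be a cutoff equal to $1$ near $\overline{\mathcal B}$, and put
\[
\overline\Theta_\lambda[\mu](x)=\delta^{-1}\lambda^{1+s}(\chi\Theta)(x/\lambda).
\]
These functions are bounded in $C^a(\R^n)$ for each $a<1+s$, in particular for some $a>2s$.

Given $\overline\Theta\in C^a(\R^n)$ with $a>2s$, let $V$ be the bounded continuous solution of $LV=L\overline\Theta$ in $\Pi$, $V=0$ outside. It is unique, by (K2) at large scales. We denote by $\cT\overline\Theta$ the trace of $V/(x\cdot\nu)^s$ on $\partial\Pi$. By (K2), it is bounded and continuous. The map $\cT$ is linear.

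\begin{lemma}\label{lem:blow}
Let $\mu=Lv$. Suppose that, along a sequence $\lambda\to\infty$, the functions $\overline\Theta_\lambda[\mu]$ converge locally uniformly to $\overline\Theta$, and that $\cT\overline\Theta$ is not constant. Let $\cR_\lambda$ correspond to the pair $(K_\lambda,\varphi)$. Then $\|\cR_\lambda\|_{\cC^\theta}\to\infty$ along this sequence, for every $\theta>\gamma'+2+2s$.
\end{lemma}

\begin{proof}
Let $v_\lambda,w_\lambda,\mu_\lambda$ correspond to $(K_\lambda,\varphi)$. The function $H=v_\lambda-v-\Theta$ vanishes at infinity, and $L_\lambda H=\mu_\lambda-\mu$. On $\supp\mu_\lambda$ we have $v_\lambda=\varphi\le v$, so $H\le-\Theta$ there. Likewise $H\ge-\Theta$ on $\supp\mu$. By the maximum principle,
\[
\|H\|_\infty\le\sup_{\mathcal B}|\Theta|\le C\delta\lambda^{-1-s}.
\]

Put $\eps=\delta/\lambda=\lambda^{-\gamma'-2-2s}$. For $t\in\R$ and $z=t\eps\nu$, define
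\[
Z_t(x)=\delta^{-1}\lambda^{1+s}\big(w_\lambda-(1-\chi)\Theta-\tau_zw\big)(x/\lambda).
\]
Then $Z_0$ is the rescaling of $H+\chi\Theta$, so it is uniformly bounded. By \eqref{expansion} and the $C^{1+s}$ bound, with $c_1=(1+s)c>0$,
\begin{equation}\label{shift}
Z_0-Z_t\to tc_1(x\cdot\nu)_+^s\quad\text{locally uniformly},\qquad|Z_0-Z_t|\le C_t(1+|x|)^s .
\end{equation}
Since $L_\lambda(v+\Theta)=\mu$, we have
\[
L_\lambda\big(w_\lambda-(1-\chi)\Theta-\tau_zw\big)=\mu_\lambda-\tau_z\mu+\tau_zL_\lambda(\chi\Theta)+\Delta_zL_\lambda\big(\varphi+(1-\chi)\Theta\big).
\]
Near the origin the last term is $O(|z|)$, which becomes $O(\lambda^{-s})$ after rescaling. Hence, on any fixed ball and for $\lambda$ large,
\[
L_\lambda Z_t\le M\ \text{ where }Z_t>0,\qquad L_\lambda Z_t\ge-M\ \text{ where }Z_t<0,
\]
with $M$ independent of $t$ and of the ball.

\emph{Step 1: $Z_0\to V$.} Given $R$, take $t$ large. By \eqref{shift} and Lemma \ref{lem:comp}, rescaled to $B_{2R}$, we have $Z_t\le0\le Z_{-t}$ in $B_R$ for $\lambda$ large. Consequently $|Z_0|\le C_R(x\cdot\nu)_+^s+o(1)$ in $B_R$. It also follows that $w_\lambda(\cdot/\lambda)$ and $w(\cdot/\lambda)$ are eventually positive on each compact subset of $\Pi$, so that $L_\lambda Z_0=L_\lambda\overline\Theta_\lambda[\mu]$ there. By (K1) and the uniqueness of $V$, $Z_0\to V$ locally uniformly in $\R^n$.

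\emph{Step 2: displacement of the free boundary.} Let $y\in\partial\Pi$ and $tc_1>\cT\overline\Theta(y)$. Then the limit of $Z_t$ is at most $-c'(x\cdot\nu)_+^s$ in a neighbourhood of $y$, for some $c'>0$. Apply Lemma \ref{lem:comp} rescaled to $B_r(y)$. Its left-hand side is at least $c''r^s-o(1)$, while its right-hand side is $O(r^{2s})+o(1)$. So, for $r$ small and then $\lambda$ large, $Z_t\le0$ in $B_{r/2}(y)$. That is, $w_\lambda\le\tau_zw$ in $B_{r/(2\lambda)}(y/\lambda)$. The opposite inequality holds if $tc_1<\cT\overline\Theta(y)$.

Suppose now that $\cR_\lambda$ is bounded in $\cC^\theta$ along a subsequence. Near the origin, the two free boundaries are then graphs over $\partial\Pi$, in the direction $\nu$, of functions $g_\lambda$ and $g$ that are bounded in $\cC^\theta$. The inequalities just proved say that
\[
\eps^{-1}(g-g_\lambda)(y/\lambda)\to c_1^{-1}\,\cT\overline\Theta(y)\qquad\text{for all }y\in\partial\Pi .
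\]
Differences of order $N>\theta$ of the left-hand side are $O(\eps^{-1}\lambda^{-\theta})$, which tends to zero. So the bounded function $\cT\overline\Theta$ is a polynomial, hence constant. This is a contradiction.
\end{proof}

A flat piece of free boundary produces a nonconstant trace.

\begin{lemma}\label{lem:flat-trace}
Let $\mu_1=\zeta(x')\zeta_1(x_n)(x_n)_-^{1-s}$. Here $\zeta\in C^\infty_c(\R^{n-1}\setminus\{0\})$ is nonnegative and nonzero, and $\zeta_1\in C^\infty_c(\R)$ equals $1$ near $0$. Then $\overline\Theta_\lambda[\mu_1]$ converges locally uniformly to a function $\phi(x_n)$. If $\nu\ne\pm e_n$, then $\cT\phi$ is not constant.
\end{lemma}

\begin{proof}
The Fourier transform of $\zeta_1(x_n)(x_n)_-^{1-s}$ is bounded by $C|t|^{s-2}$. It is asymptotic to $c_\pm|t|^{s-2}$ as $t\to\pm\infty$, with $c_\pm\ne0$. Sum \eqref{Ej} over $j$, convolve with $\mu_1$, and replace $t$ by $\lambda t$. By dominated convergence, the limit is $\phi(x_n)$ with
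\[
\widehat\phi(t)=c'_\pm|t|^{n-3-s}\int\check\Psi(ty')\zeta(y')\,dy'\qquad(\pm t>0),\qquad c'_\pm\ne0 .
\]
Indeed, the last integral is $O(t^2)$ as $t\to0$, and it decays rapidly as $|t|\to\infty$ because $0\notin\supp\zeta$. It is also positive for $t\neq0$, since $\check\Psi$ is analytic, nonnegative, and nonzero.

So $\widehat\phi$ is continuous, integrable, not identically zero, and zero at the origin. Hence the smooth function $\phi$ tends to zero at infinity and takes both signs. It therefore attains its maximum and its minimum.

As $\nu\ne\pm e_n$, the maximum is attained at some $y\in\partial\Pi$. The function $\max\phi-\phi+V$ is $L$-harmonic in $\Pi$, and outside $\Pi$ it is nonnegative and not identically zero. By Hopf's lemma it is at least $c'(x\cdot\nu)_+^s$ near $y$. Since $\phi$ is Lipschitz, $\cT\phi(y)>0$. In the same way, $\cT\phi<0$ at a minimum point.
\end{proof}

\subsection{The iteration}
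We return to the original coordinates. We need to keep a region in which new flat pieces can be inserted at little cost. For a pair in $\cU$ and $z\in B_2(10e_1)$, define
\[
p(z)=\min_{x\in\Sigma_0}\frac{z_n-x_n}{z_1-x_1},\qquad\ell_z(y)=y_n-z_n-p(z)(y_1-z_1).
\]
Then $\max_{\Sigma_0}\ell_z=0$, and $p$ is jointly continuous in $z$ and in the pair. For $y\in B_2(10e_1)$ and $x\in\Sigma_0$,
\[
\frac{y_n-x_n}{y_1-x_1}=p(z)+\frac{\ell_z(y)-\ell_z(x)}{y_1-x_1}.
\]
Hence $\ell_z(y)>0$ if and only if $p(y)>p(z)$.

We call a pair in $\cU$ \emph{admissible} if $K$ is smooth and there is a ball $B\subset O$, with centre $z$, such that $w=\mu=0$ in $B$ and $\ell_z\le0$ on $\supp\mu$. The pair $(K_0,\varphi_0)$ is admissible.

\begin{proposition}\label{prop:dense}
Let $\theta>\gamma+2+2s$ and $M>0$. Every admissible pair is a limit of admissible pairs with $\|\cR\|_{\cC^\theta}>M$.
\end{proposition}

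\begin{proof}
Let $(K,\varphi)$ be admissible, with ball $B$ and centre $z$. Fix $\gamma'>\gamma$ with $\theta>\gamma'+2+2s$.

\emph{Step 1: a flat piece.} On the connected $C^1$ hypersurface $\partial\Sigma_0$, the function $\ell_z$ is nonconstant and has maximum $0$. So there are arbitrarily small $t>0$ for which the hyperplane $P=\{\ell_z=-t\}$ crosses $\partial\Sigma_0$ transversally at some point $x_0$. Choose such a $t$ for which $P$ meets $B$. Choose a ball $b\Subset B\cap\{\ell_z<0\}$ centred on $P$, and a ball $B'\Subset B\cap\{\ell_z>0\}$.

Take coordinates with origin $x_0$ in which $P=\{x_n=0\}$. Let $\mu_1$ and $w_1$ be given by Lemma \ref{lem:flat} in $b$, and put $\varphi_1=G*\mu_1-w_1\in C^\infty$. Let $S=\Sigma_0\cup\supp\mu\cup\supp\mu_1$, which lies in $\{\ell_z\le0\}$. Take a smooth $\chi_1\ge0$ that is positive exactly on $\mathcal B\setminus S$. Take also $\chi_0\in C^\infty_c(\mathcal B)$, with $0\le\chi_0\le1$ and $\chi_0=1$ near $S\cup\overline O$. For small $\eta>0$, set
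\[
\varphi^\eta=\varphi+\eta(\chi_0\varphi_1-\chi_1),\qquad v^\eta=v+\eta\,G*\mu_1 .
\]
Then $v^\eta-\varphi^\eta=w+\eta\big(w_1+(1-\chi_0)\varphi_1+\chi_1\big)$ is nonnegative and vanishes exactly on $S$. So $v^\eta$ is the solution for $(K,\varphi^\eta)$. It has $Lv^\eta=\mu+\eta\mu_1$, and the set $\Sigma_0$ is unchanged. In $B'$ we have $v^\eta-\varphi^\eta=\eta\chi_1$.

\emph{Step 2: an oscillation.} Choose a sequence $\lambda\to\infty$ along which $\overline\Theta_\lambda[\mu]$ converges, say to $\overline\Theta$. By Lemma \ref{lem:flat-trace}, $\cT\overline\Theta+\eta\cT\phi$ is constant for at most one value of $\eta$. Fix any other small $\eta$. By Lemma \ref{lem:blow}, the pairs $(K_\lambda,\varphi^\eta)$ satisfy $\|\cR_\lambda\|_{\cC^\theta}>M$ for large $\lambda$ in the sequence.

\emph{Step 3: admissibility.} As $\lambda\to\infty$, the functions $\mu_\lambda$ converge uniformly, and their supports lie in arbitrarily small neighbourhoods of $S$. These supports thus stay away from $B'$ in the coordinate $x_n$. By Lemma \ref{lem:kernel}, $v_\lambda=G_\lambda*\mu_\lambda\to v^\eta$ in $C^\infty(\overline{B'})$. Hence $w_\lambda\to\eta\chi_1$ in $C^\infty(\overline{B'})$.

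Fix $\chi_2\in C^\infty_c(B')$, with $0\le\chi_2\le1$ and $\chi_2=1$ on a smaller concentric ball $B''$. Replace the obstacle by $\varphi^\eta+\chi_2w_\lambda$. This does not change $v_\lambda$ or $\cR_\lambda$, and now $w=\mu=0$ in $B''$. Let $z'$ be the centre of $B''$. For the pair $(K,\varphi^\eta)$ we have $p(z')>p(z)\ge p$ on $S\setminus\Sigma_0$. By continuity, for large $\lambda$ the new pair has $p(z')>p$ on $\supp\mu_\lambda\setminus B_2$. It is therefore admissible. It converges to $(K,\varphi)$ when we let first $\lambda\to\infty$ and then $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $\theta_j$ be a sequence that takes each value $\gamma+2+2s+1/k$, $k\ge1$, infinitely often. The set $\cU_j$ of pairs in $\cU$ with $\|\cR\|_{\cC^{\theta_j}}>j$ is open, because this norm is lower semicontinuous under uniform convergence.

By Proposition \ref{prop:dense}, we can choose nested closed balls with radii tending to zero, centred at admissible pairs, the $j$-th of which lies in $\cU_j$. Their common point $(K,\varphi)\in\cU$ has $\cR\notin\cC^\theta(\Sn)$ for every $\theta>\gamma+2+2s$. By compactness, there is a point $x_*\in\partial\Sigma_0$ near which $\partial\Sigma_0$ is of class $\cC^\theta$ for no such $\theta$. Like every point of $\partial\Sigma_0$, it is regular.
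\end{proof}

\appendix

\section{Flat pieces of free boundary}

\begin{lemma}\label{lem:flat}
Let $K$ be smooth and homogeneous, and let $b$ be a ball centred on $\{x_n=0\}$. There are a function $\mu_1=\zeta(x')\zeta_1(x_n)(x_n)_-^{1-s}$ supported in $b$, and a function $w_1\ge0$ supported in $b\cap\{x_n\ge0\}$, such that $G*\mu_1-w_1\in C^\infty(\R^n)$. Here $\zeta,\zeta_1\ge0$ are smooth with compact support, $\zeta\not\equiv0$, and $\zeta_1=1$ near $0$.
\end{lemma}

\begin{proof}
Let $\zeta$ be a translate of $\exp\big(-1/(r^2-|x'|^2)_+\big)$, with $r$ small. Then $|D^k\zeta|\le C_{k,N}\zeta^{1-1/N}$ for all $k$ and $N$. Let $\zeta_1$ have small support.

Since $m$ is even and smooth off the origin, Taylor's formula gives
\[
\frac1{m(\xi)}=|\xi_n|^{-2s}\Big(\sum_{k<N}p_k(\xi')\,\xi_n^{-k}+O\big(|\xi'/\xi_n|^N\big)\Big).
\]
Here $p_k$ is a homogeneous polynomial of degree $k$, and $p_0>0$. In one variable, and modulo smooth functions, the multiplier $|\xi_n|^{-2s}\xi_n^{-k}$ takes $(x_n)_-^{1-s}$ to a multiple of $(x_n)_+^{1+s+k}$. The multiple is positive for $k=0$, as one sees by integrating the identity $(-\Delta)^st_+^s=-c\,t_-^{-s}$, where $c>0$.

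Since $\widehat\zeta$ decays rapidly, there are real constant coefficient differential operators $P_k$ in $x'$, with $P_0$ a positive constant, such that
\[
G*\mu_1-\sum_{k<N}(P_k\zeta)(x')\,(x_n)_+^{1+s+k}\in C^N_{\rm loc}(\R^n)\qquad\text{for all }N .
\]
Let $\widetilde w$ be a Borel sum of this series, obtained by cutting off its terms in $x_n$, and supported in $b$. Then $G*\mu_1-\widetilde w$ is smooth. For small $t>0$ and every $N$, Young's inequality gives
\[
\widetilde w(x',t)\ge t^{1+s}\big(P_0\zeta-C_N\zeta^{1-1/N}t\big)-C_Nt^N\ge-C_N't^N .
\]
So $\sup_{x'}\widetilde w^-(x',t)$ vanishes to infinite order at $t=0$. It is therefore bounded by a smooth function $\omega(t)\ge0$ that vanishes for $t\le0$. Take $w_1=\widetilde w+\omega(x_n)\chi(x)$, where $\chi\in C^\infty_c(b)$ is nonnegative and equals $1$ on $\supp\widetilde w$.
\end{proof}

\end{document}
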